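# Boundary Green's function ensemble Monte Carlo: the optimal cost of the partition function of fermions coupled to classical fields on chains, ladders and trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free fermions coupled to classical fields can be solved at every temperature once the fields are fixed. The minimal energy ensemble exploits this by sampling the fields with temperature-independent weights, but it has no error guarantee. We show that its variance is exponential in the volume already for the Ising model. We then present a flat-histogram algorithm that classifies partial configurations by their boundary Green's function. It applies to any chain, ladder or bounded-degree tree of $N$ cells with $w$ orbitals each, at any filling and coupling. One run gives the partition function at all inverse temperatures up to $\beta$, with relative error $\epsilon$, in time $\mathrm{poly}(N,1/\epsilon)\exp[O(w^2\ln^3 w\beta)]$. Earlier guarantees for these systems are exponential in $\beta$. Under the randomized exponential time hypothesis, no algorithm can improve either the $w^2$ or the $\ln^3\beta$ in the exponent.

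---

*Introduction –* The Falicov-Kimball, double-exchange and adiabatic Holstein models all describe free fermions coupled to classical fields (FCCF) [1]. For a given field configuration, a single diagonalization solves the fermion problem. The difficulty lies in the sum over configurations. At low temperature the fermions mediate long-range, many-body and often frustrated interactions between the fields, so even a chain has no simple transfer matrix.

Monte Carlo methods for FCCF usually work at one temperature and aim to make each update cheap [2]. Grzybowski, Czekaj, Nogala, Ścibior and Chhajlany [3] proposed to keep the all-temperature information that each diagonalization provides. They classify configurations by their minimal energy $\varepsilon_{\min}$ and flatten the histogram of this quantity by Wang-Landau sampling [4]. Their evidence is numerical, and they note that further conditions may be needed in general.

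Rigorous algorithms cover other ground. Treating an FCCF chain as a generic quantum chain costs $N\exp[\tilde O(\beta)+\tilde O(\sqrt{\beta\ln(N/\epsilon)})]$ [5] or $e^{O(\beta)}\mathrm{poly}(N,1/\epsilon)$ [6]. Costs polynomial in $\beta$ are known for attractive Kramers-symmetric models [7]. They are also known for impurity models [8], where they replaced a quasi-polynomial ground-state algorithm [9]. Neither class includes general FCCF.

Here we identify a classification of configurations that provably suffices, and we build a flat-histogram algorithm on it. For fixed width, its cost is polynomial in $N$ for $\beta$ up to $\exp[O(\ln^{1/3}N)]$, whereas the bounds of [5,6] are polynomial only up to $\beta=O(\ln N)$. For $\beta=\mathrm{poly}(N)$ the cost drops from exponential to quasi-polynomial. We also prove a matching conditional lower bound, so a further improvement to polynomial cost, like the one found for impurity models, is excluded.

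Several ingredients are borrowed. Flat-histogram growth algorithms come from polymer physics [10]. Rounded Schur complements were used in dynamic programming for Gaussian random fields [11]. Logarithmic frequency grids underlie the numerical renormalization group and the discrete Lehmann representation [12]. Mixture proposals and martingale variance estimates are standard [13].

*The problem and method –* Place $N$ cells on a rooted tree in which each cell has at most $d$ children, with $d$ fixed. A chain has $d=1$. Cell $x$ holds at most $w$ orbitals and a classical variable $a_x$ with $q$ values. For a configuration $A=(a_x)$,

$$H(A)=E(A)+\sum_{ij}h_{ij}(A)\,c_i^\dagger c_j ,\tag{1}$$

with the chemical potential included in $h$. The block $h_{xx}$ depends on $a_x$. The block $h_{xy}$ depends on $a_x,a_y$ and vanishes unless $x$ and $y$ are neighbours. Likewise, $E$ has one term per cell and one per edge.

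We choose units in which $\|h(A)\|\le1$ and each term of $E$ has modulus at most $w$. No symmetry or translation invariance is assumed. Ladders, tubes, rings and finite-range couplings take this form after the cells are enlarged.

The partition function is

$$Z(\beta)=\sum_AZ(\beta|A),\qquad Z(\beta|A)=e^{-\beta E(A)}\det\big(1+e^{-\beta h(A)}\big).\tag{2}$$

Fix $\beta_*\ge2$ and $0<\epsilon\le1$. Our *problem* is to produce one list of configurations $A_j$, with temperature-independent weights $u_j>0$, such that

$$\hat Z(\beta)=\sum_ju_jZ(\beta|A_j)\tag{3}$$

approximates $Z(\beta)$ for every $0\le\beta\le\beta_*$.

We grow the configurations cell by cell. For a cell $x$, let $B$ consist of $x$ and its descendants, and let $C$ be the remaining cells. Write $h_B$ and $Z_B(\beta|A_B)$ for the hopping matrix and conditional partition function of $B$ in isolation. Put

$$p=\lceil\log_2(8w\beta_*^3)\rceil,\qquad \nu_s=2^s/\beta_*,$$

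and define

$$\mu_{sk}=\big[\nu_s(ih_B)^k(\nu_s+ih_B)^{-k-1}\big]_{xx}.\tag{4}$$

These matrices have norm at most one. They are expansion coefficients of the boundary Green's function in successive frequency octaves.

Two configurations of $B$ belong to the same *class* if two conditions hold. They have the same $a_x$, and for all $0\le s,k<p$ the real and imaginary parts of the entries of $\mu_{sk}$ fall in the same bins of width $2^{-p}/w$. This involves at most $2w^2p^2$ real numbers, each with at most $2^{2p}$ possible bins. The number of classes is therefore at most

$$\mathcal C=q\,2^{4w^2p^3},\tag{5}$$

independently of $N$. The key fact is that the rest of the system can hardly distinguish members of one class, at any temperature in our range.

**Lemma 1.** Let $I(\beta|A)=\ln Z(\beta|A)-\ln Z_B(\beta|A_B)$. Suppose that $A$ and $A'$ agree on $C$, and that $A_B$ and $A'_B$ are in the same class. Then $|I(\beta|A)-I(\beta|A')|\le1/4$ for all $0\le\beta\le\beta_*$.

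*Proof.* The case $\beta=0$ is trivial. Let $g(\omega)=[(\omega+ih_B)^{-1}]_{xx}$, and let primes refer to $A'$. For $\nu_s\le\omega\le2\nu_s$, summing a geometric series gives

$$\omega g(\omega)=\sum_{k\ge0}(1-\nu_s/\omega)^k\mu_{sk},\qquad 0\le1-\nu_s/\omega\le\tfrac12 .$$

For $s<p$, the norm $\|\mu_{sk}-\mu'_{sk}\|$ is at most $\sqrt2\,2^{-p}$ when $k<p$, and at most $2$ otherwise. Hence $\omega\|g-g'\|\le(2\sqrt2+4)2^{-p}$ for $1/\beta_*\le\omega\le2^p/\beta_*$. For larger $\omega$ we use $\|\omega g-1\|\le1/\omega$. Together these give

$$\omega\|g(\omega)-g'(\omega)\|\le\delta:=7\beta_*2^{-p}\qquad\text{for all }\omega\ge1/\beta_*.\tag{6}$$

With $\omega_l=(2l+1)\pi/\beta$, the product formula for $\cosh$ yields

$$\ln Z(\beta|A)=-\beta\big(E+\tfrac12\mathrm{Tr}\,h\big)+\ln2\;\mathrm{Tr}\,1+2\sum_{l\ge0}\ln\big|\det(1+ih/\omega_l)\big| .$$

Let $T$ be the block of $h$ that connects $C$ to cell $x$. Then

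$$\det(\omega+ih)=\det(\omega+ih_B)\det K(g),\qquad K(g)=\omega+ih_C+T^\dagger gT.$$

So $I$ depends on $A_B$ only through $a_x$ and through the terms $2\ln|\det K(g(\omega_l))|$.

Both $g$ and $g'$ have nonnegative Hermitian part. Therefore $\|K^{-1}\|\le1/\omega$ on the whole segment joining them. Along this segment the derivative of $\ln\det K$ is $\mathrm{Tr}[K^{-1}T^\dagger(g'-g)T]$. Since $T$ has rank at most $w$ and norm at most one, this derivative has modulus at most $w\delta/\omega^2$. Using $\sum_l\omega_l^{-2}=\beta^2/8$, we obtain

$$|I-I'|\le w\delta\beta^2/4\le7/32.\qquad\blacksquare$$

Now set

$$M=\lceil6Nw\beta_*\rceil,\qquad n=\lceil6NM/\epsilon^2\rceil,$$

and let $\beta_1,\dots,\beta_M$ be the midpoints of $M$ equal subintervals of $[0,\beta_*]$. The algorithm visits the cells, children before parents, and performs two stages at each cell $x$.

(i) *Growth.* Form every combination of a value of $a_x$ with one entry from the list of each child. The weight $u_j$ of a combination is the product of the weights of its entries, or $1$ at a leaf. Diagonalize $h_B$ for each combination and determine its class.

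(ii) *Flattening.* In every occupied class $c$, define

$$P_\beta(j)=\frac{u_jZ_B(\beta|A_j)}{\sum_{i\in c}u_iZ_B(\beta|A_i)},\qquad \pi_j=\frac1M\sum_{l=1}^MP_{\beta_l}(j).\tag{7}$$

Draw $n$ members of $c$ independently with probabilities $\pi_j$, and give each drawn copy the weight $u_j/(n\pi_j)$. The draws from all classes form the list of $x$.

The histogram over occupied classes is exactly flat after every step. No density of states has to be learned, and no Markov chain has to equilibrate. The list at the root is used in Eq. (3).

*Testing the algorithm –* Our tests are analytical. We (a) bound the error for every model of the form (1), (b) compare with the minimal energy ensemble on the Ising model, and (c) show that the cost is optimal.

(a) The guarantee covers thermal averages as well as $Z$.

**Theorem 1.** For every $0\le\beta\le\beta_*$ and every function $|O(A)|\le1$, the sum $\sum_ju_jZ(\beta|A_j)O(A_j)$ is an unbiased estimator of $Z(\beta)\langle O\rangle_\beta$, with variance at most $\epsilon^2Z(\beta)^2$. In particular this holds for $\hat Z(\beta)$. A run needs at most $Nq(n\mathcal C)^d$ diagonalizations, and its total time is

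$$\mathrm{poly}(N,q,1/\epsilon)\,\exp\!\big[O\big(w^2\ln^3(w\beta_*)\big)\big].\tag{8}$$

*Proof.* Each list has at most $n\mathcal C$ entries, and each combination takes time polynomial in $N$, $w$ and $\beta_*$. This gives the cost.

All many-body energies of $B$ have modulus at most $3Nw$, so $|\partial_\beta\ln Z_B|\le3Nw$. Every $\beta\le\beta_*$ lies within $1/(12Nw)$ of some $\beta_l$. Hence

$$P_\beta(j)\le e^{1/2}P_{\beta_l}(j)\le e^{1/2}M\pi_j .\tag{9}$$

At any moment, the visited cells form disjoint subtrees, each with its current list. Choose one entry from each current list and arbitrary values for the unvisited cells. Let $Y$ be the sum, over all such choices, of $Z(\beta|A)$ times the product of the chosen weights. Initially $Y=Z(\beta)$, and at the end $Y=\hat Z(\beta)$. Growth does not change $Y$.

Condition on everything before the flattening at $x$. Then

$$Y=\sum_cY_c,\qquad Y_c=\sum_{j\in c}u_jZ_B(\beta|A_j)f_j .$$

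Here $f_j$ is a sum of $e^{I(\beta|A_j,A_C)}$ over $A_C$, with nonnegative coefficients that do not depend on $j$. By Lemma 1, $f_j\le e^{1/4}f_i$ whenever $i$ and $j$ are in the same class.

Flattening replaces $Y_c$ by the average of $n$ independent copies of $D=u_jZ_B(\beta|A_j)f_j/\pi_j$. The mean of $D$ is $Y_c$, and Eq. (9) gives

$$0\le D=\frac{P_\beta(j)}{\pi_j}\sum_{i\in c}u_iZ_B(\beta|A_i)f_j\le e^{3/4}MY_c\le3MY_c .$$

Thus $\mathbb E D^2\le3MY_c^2$. The step preserves the mean of $Y$, and its conditional variance is at most

$$\frac{3M}{n}\sum_cY_c^2\le\frac{3M}{n}Y^2 .$$

After $t$ steps, $\mathbb EY^2\le(1+3M/n)^tZ^2$.

Define $Y_O$ like $Y$, with the extra factor $O(A)$. Each draw contributes at most $D$ in modulus. So $Y_O$ is a martingale whose increments also have conditional variance at most $(3M/n)Y^2$. Summing over the $N$ steps bounds its final variance by

$$\big[(1+3M/n)^N-1\big]Z^2\le(e^{\epsilon^2/2}-1)Z^2\le\epsilon^2Z^2.\qquad\blacksquare$$

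The proof tolerates finite precision. Errors of $1\%$ of a bin width in Eq. (4) leave Eq. (6) intact. Errors of $10\%$ in the probabilities $\pi_j$ leave the constant $3$ intact.

The theorem has several direct consequences.

- *All temperatures at once.* Run with accuracy $\epsilon/8$, and take the pointwise median of $O(\ln(Nw\beta_*/\epsilon))$ runs. By the Chebyshev and Chernoff bounds, the median is with high probability within a factor $1\pm\epsilon/4$ of $Z$ on a grid of spacing $\epsilon/(24Nw)$. Both $\ln Z$ and $\ln\hat Z$ are $3Nw$-Lipschitz, so it is within $1\pm\epsilon$ on all of $[0,\beta_*]$.
- *Sampling.* Choose $A_j$ with probability $u_jZ(\beta|A_j)/\hat Z$. The probability of any event then differs from its Gibbs value by at most $\mathbb E|\hat Z/Z-1|\le\epsilon$.
- *Zero temperature.* The free energy at $\beta\ge\beta_*$ is within $N\ln(2^wq)/\beta_*$ of the ground-state energy. For fixed $w$ and $q$, the energy per cell therefore follows to accuracy $\epsilon$ in time $\mathrm{poly}(N)e^{O(\ln^3(1/\epsilon))}$.
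- *Fixed ion number.* Add the number of ions in $B$ to the class label. The constraint then acts identically on all members of a class, and $\mathcal C$ grows by a factor of at most $Nw+1$.
- *Continuous fields.* Suppose the fields range over a compact set of fixed dimension and enter $H$ in a Lipschitz way. A mesh of order $\epsilon/(Nw\beta_*)$ changes each $Z(\beta|A)$ by a factor $e^{\pm\epsilon}$, and $q$ stays polynomial. The measure of each mesh element is included in $u_j$.

(b) Consider the square-lattice Ising benchmark of Ref. [3]. The retained spins $A$ form a square lattice, with one summed spin in each plaquette. Regarding the summed spins as immobile fermions makes this an FCCF model. If $\sigma$ denotes the sum of the four corner spins of a plaquette, then

$$Z(\beta|A)=\prod2\cosh(\beta J\sigma),\qquad \varepsilon_{\min}(A)=-J\sum|\sigma| .$$

**Proposition 1.** Take $J>0$, and a torus or a strip with $N_s$ retained spins in at least three rows and five columns. Let $W(A)$ be any probability distribution that depends only on $\varepsilon_{\min}(A)$. For every $\beta>0$, the estimator $Z(\beta|A)/W(A)$ has relative variance at least $e^{c(\beta)N_s}-1$, with $c(\beta)>0$.

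*Proof.* Choose a number of disjoint $3\times5$ windows proportional to $N_s$. Call a window *active* if its border is all $+$ and its three inner spins are $(-,-,+)$ or $(-,+,-)$.

On the eight plaquettes of the window, the first pattern has $|\sigma|=2,2,0,0,2,2,4,4$. The second has $|\sigma|=2$ throughout. The two patterns thus have equal $\varepsilon_{\min}$, but their thermal weights are in the ratio

$$\rho=\cosh^2(4\beta J)/\cosh^4(2\beta J)>1 .$$

Group together configurations that differ only in the choice of pattern in active windows. On a group $G$ with $k$ active windows, $W$ is constant. With $\mathcal P(A)=Z(\beta|A)/Z(\beta)$, it follows that

$$\sum_{A\in G}\frac{\mathcal P(A)^2}{W(A)}=\lambda^k\frac{\mathcal P(G)^2}{W(G)},\qquad \lambda=\frac{2(1+\rho^2)}{(1+\rho)^2}>1 .$$

The Cauchy-Schwarz and Jensen inequalities give

$$\sum_A\frac{\mathcal P(A)^2}{W(A)}\ge\big\langle\lambda^{k/2}\big\rangle_\beta^2\ge\lambda^{\langle k\rangle_\beta}.$$

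Changing the 15 spins of a window changes $\mathcal P$ by a bounded factor. Each window is therefore active with probability bounded below, and $\langle k\rangle_\beta$ is at least proportional to $N_s$. $\blacksquare$

This rate $c(\beta)$ is small, so there is no conflict with the good finite-size results of Ref. [3]. On a strip of fixed width, however, every minimal energy ensemble has exponential variance, while the cost (8) is polynomial in the length.

(c) The randomized exponential time hypothesis (ETH) asserts that, for some $s>0$, no bounded-error algorithm decides 3-SAT on $v$ variables in time $O(2^{sv})$. By the sparsification lemma [14], it is equivalent to let $v$ count both variables and clauses.

**Theorem 2.** Assume the randomized ETH. There is an absolute constant $c>0$ such that, for each $w\ge3$, no bounded-error algorithm finds $Z(\beta)$ within a factor of $2$ for all chains (1) with $q=2$ in time

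$$\mathrm{poly}(N,\beta)\exp(c\,w^2\ln^3\beta).$$

This remains true if the classical variables enter $h$ only through an on-site potential, as in the Falicov-Kimball model.

*Proof. Step 1: encoding.* We use the standard exact-satisfiability and digit-packing reductions [15]. For each Boolean variable $y$, add a variable $\bar y$ and the equation $y+\bar y=1$. Replace each clause $y_1\vee y_2\vee y_3$ by

$$\bar y_1+z_1+z_2=z_2+y_2+z_3=z_3+z_4+\bar y_3=1,$$

with four new $0/1$ variables. These equations are solvable exactly when the clause holds. Consequently, it takes time $2^{\Omega(m)}$ to decide whether $m$ equations are solvable, where each sets a sum of two or three $0/1$ variables to one.

Let $p$ now be the least integer with $w^2p^3\ge9m$. Take $m$ so large that $w^2p^3\le10m$ and $w,3m\le e^p$. All constants in $O(p)$ below are absolute.

Put $r=w-2$. There are $r(r+1)/2\ge w^2/9$ vectors $\zeta\in\{0,1\}^r$ with one or two nonzero entries, and their matrices $\zeta\zeta^{\mathsf T}$ are linearly independent. We can therefore give each equation its own triple $(\zeta,k,t)$, with $1\le k\le p^2$ and $0\le t<p$.

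Create one cell for each occurrence of a variable in an equation, so that $N\le3m$. Place the occurrences of each variable consecutively. Cell $x$ has $a_x\in\{0,1\}$ and inherits the triple $(\zeta_x,k_x,t_x)$ of its equation. Define

$$X_k(A)=\sum_{x:\,k_x=k}a_x4^{t_x}\zeta_x\zeta_x^{\mathsf T},\qquad X_k^*=\sum_{\text{equations with index }k}4^t\zeta\zeta^{\mathsf T}.$$

Call $A$ *consistent* if all occurrences of each variable agree. In $X_k-X_k^*$, the coefficient of $\zeta\zeta^{\mathsf T}$ is $\sum_t4^t\xi_t$, where the $\xi_t\in\{-1,0,1,2\}$ are residuals of equations. This sum vanishes only if all the residuals do. So a consistent $A$ either solves the equations and has $X=X^*$, or $X-X^*$ has a nonzero integer entry.

*Step 2: the fermion energy.* Give each cell one orbital on each of $r$ wires, and two side orbitals $f_x,f'_x$. Set $h=h_0+\eta V$, with a small $\eta>0$ to be fixed below.

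- The matrix $h_0$ is $1/8$ of the path Laplacian on each wire, plus the potential $(1-a_x)/2$ on $f_x$.
- The real symmetric matrix $V$ joins $f_x$ to $f'_x$ with amplitude $b_{k_x}$, where $b_k=e^{-k/p}$. It joins $f_x$ to wire $i$ in the same cell with amplitude $\sqrt N\,2^{t_x}(\zeta_x)_i$.

Thus $\|h_0\|\le1/2$ and $\|V\|\le e^{O(p)}$.

Let $Q$ project onto the kernel of $h_0$. This kernel is spanned by the uniform mode of each wire, all the $f'_x$, and the $f_x$ with $a_x=1$. All other eigenvalues of $h_0$ are at least $1/(2N^2)$.

If $\eta\|V\|\le1/(4N^2)$, the compression of $h$ to the range of $1-Q$ is at least $1/(4N^2)$. Completing the square gives

$$h\ge\eta\,QVQ-4N^2\eta^2\|V\|^2Q .$$

Let $\mathcal E$ denote the sum of the negative eigenvalues of a matrix. The last inequality and the variational principle give

$$0\le\eta\,\mathcal E(QVQ)-\mathcal E(h)\le4N^3w\,\eta^2\|V\|^2 .\tag{10}$$

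In $QVQ$, each pair $f_x,f_x'$ with $a_x=1$ couples to the $r$ uniform modes through the vector $2^{t_x}\zeta_x$. This matrix is traceless, and $\int_0^\infty\ln(1+y^2/\omega^2)\,d\omega=\pi|y|$. Hence

$$\mathcal E(QVQ)=-\frac1\pi\int_0^\infty\ln|\det(1+iQVQ/\omega)|\,d\omega .$$

Eliminating the side orbitals from the determinant gives

$$\mathcal E(QVQ)=-\sum_xa_xb_{k_x}+\Phi(X),\qquad \Phi(X)=-\frac1\pi\int_0^\infty\ln\det\Big(1+\sum_k\frac{X_k}{\omega^2+b_k^2}\Big)d\omega .\tag{11}$$

*Step 3: strong convexity.* Put $\Xi_k=X_k-X_k^*$ and $\Xi(\omega)=\sum_k\Xi_k/(\omega^2+b_k^2)$. On the segment from $X^*$ to $X$, the matrix in the determinant of Eq. (11) lies between $1$ and $1+2N4^pe^{2p}$. Let $R$ be its inverse. The second derivative of $\Phi$ along the segment is

$$\frac1\pi\int_0^\infty\mathrm{Tr}\big[(R\,\Xi(\omega))^2\big]d\omega\ \ge\ e^{-O(p)}\,\frac1\pi\int_0^\infty\|\Xi(\omega)\|_F^2\,d\omega ,$$

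where $\|\cdot\|_F$ is the Frobenius norm. Direct integration gives

$$\frac1\pi\int_0^\infty\|\Xi(\omega)\|_F^2\,d\omega=\sum_{k,l}\frac{\mathrm{Tr}\,\Xi_k\Xi_l}{2b_kb_l(b_k+b_l)}=\frac14\sum_{k,l}\mathrm{sech}\Big(\frac{k-l}{2p}\Big)\frac{\mathrm{Tr}\,\Xi_k\Xi_l}{(b_kb_l)^{3/2}} .$$

Now use the Fourier representation

$$\mathrm{sech}\frac{y}{2p}=\int_{-\infty}^\infty p\,\mathrm{sech}(\pi p\theta)\,e^{i\theta y}\,d\theta .$$

Restricting to $|\theta|\le\pi$ and applying Parseval's identity shows that the Toeplitz matrix $\mathrm{sech}[(k-l)/2p]$ is at least $2\pi p\,e^{-\pi^2p}$. Since $b_k\le1$, Taylor's formula gives a constant $\kappa=e^{-O(p)}\le1$ such that

$$\mathcal B(X):=\Phi(X)-\Phi(X^*)-\Phi'(X^*)[X-X^*]\ \ge\ \kappa\sum_k\|X_k-X_k^*\|_F^2 .\tag{12}$$

*Step 4: the energy gap.* By linearity, $\Phi'(X^*)[X(A)]=\sum_x\lambda_xa_x$, with $|\lambda_x|\le e^{O(p)}$. Choose

$$E(A)=\eta\sum_x(b_{k_x}-\lambda_x)a_x+\mathcal D(A),$$

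where $\mathcal D$ counts neighbouring occurrences of the same variable that disagree. Take $\eta=e^{-O(p)}$ small enough that our normalizations hold and the error in Eq. (10) is at most $\eta\kappa/2$. With $E^*=\eta\big(\Phi(X^*)-\Phi'(X^*)[X^*]\big)$, Eqs. (10) and (11) give

$$-\eta\kappa/2\le\varepsilon_{\min}(A)-E^*-\eta\mathcal B(X(A))-\mathcal D(A)\le0 .$$

If the equations are solvable, some $A$ has $\varepsilon_{\min}(A)\le E^*$. If they are not, every $A$ has $\mathcal D\ge1$ or $\mathcal B\ge\kappa$, and so $\varepsilon_{\min}(A)\ge E^*+\eta\kappa/2$.

The system has $2^{N(w+1)}$ states. Set

$$\beta=\frac{2[N(w+1)+3]}{\eta\kappa}=e^{O(p)} .$$

Then $\ln Z+\beta E^*$ is at least $0$ in the solvable case and at most $-3$ otherwise.

Computing all parameters and $E^*$ to a suitable accuracy $e^{-O(p)}$ changes this quantity by less than $0.1$. This requires only one-dimensional quadratures, which take time $e^{O(p)}=2^{o(m)}$. A factor-$2$ estimate of $Z$ therefore decides solvability.

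Finally, $w^2\ln^3\beta=O(w^2p^3)=O(m)$, with an absolute constant. For small enough $c$, the assumed algorithm would contradict the hypothesis. $\blacksquare$

*Summary and conclusions –* We have shown that temperature-independent importance sampling for FCCF can be made rigorous on chains, ladders and trees. The minimal energy does not classify configurations finely enough, whereas the boundary Green's function does.

Each of its $w^2$ entries needs about $\ln\beta$ frequency octaves, $\ln\beta$ coefficients per octave and $\ln\beta$ bits per coefficient. The lower bound shows that a Hamiltonian can make use of a constant fraction of all these bits. Under the randomized ETH, the low-temperature cost for every $w\ge3$ is thus $\exp[\Theta(w^2\ln^3\beta)]$, up to factors polynomial in the size and inverse accuracy.

These are worst-case asymptotic results, and we have not run the algorithm. The count (5) is very large, although only occupied classes are ever stored. The hard instances are inhomogeneous, so particular translation-invariant models may be easier. On a full two-dimensional lattice, Eq. (8) offers no gain over enumeration. No general efficient algorithm is expected there, because FCCF models include NP-hard bilayer spin glasses [16].
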